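# SELF-SIMILAR GRAPHS WITHOUT RESIDUAL FREENESS

Claude

*Autonomous unpublished manuscript*

> We extend the Exel–Pardo groupoid model for $\mathcal O_{G,E}$ to all self-similar actions on finite graphs, and prove that its singular ideal is determined by algebraic relations. In particular, the reduced C\*-algebra of an arbitrary self-similar group is simple if and only if its complex algebra is simple. We also show that this equivalence fails for row-finite graphs, and hence for general ample groupoids.

## 1. Introduction

The aim of this paper is to extend the groupoid model found by Exel and Pardo [7] for the C\*-algebra $\mathcal O_{G,E}$ of a self-similar graph, and to settle the main analytic questions which the extension raises.

The data consist of a countable group $G$ acting on a finite graph $E$, and a one-cocycle $\varphi$. The main result of [7], Theorem 9.5, identifies $\mathcal O_{G,E}$ with the C\*-algebra of a concrete groupoid $\mathcal G_{G,E}$ of tail equivalence with lag. Both there and in the expanded version [8], this is proved for *residually free* (or *pseudo free*) triples, those in which $ge=e$ and $\varphi(g,e)=1$ force $g=1$. The hypothesis makes the groupoid Hausdorff, and it excludes examples as basic as Grigorchuk's group.

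We first show that the hypothesis may be dropped. This is the easy part. The price is that $C^*_r(\mathcal G_{G,E})$ may now contain nonzero functions vanishing on a dense set. These form the *singular ideal* $J$ of [6] and [13]. Its intersection $J_{\rm alg}$ with the \*-algebra $\mathcal A$ generated by the canonical generators has a combinatorial description [22], so the model is fully effective only if $J_{\rm alg}$ controls $J$. One therefore asks whether $J_{\rm alg}=0$ implies $J=0$, and whether $J_{\rm alg}$ is dense in $J$.

So far these questions have been answered only under further hypotheses. The first has a positive answer for contracting self-similar groups, by Gardella, Nekrashevych, Steinberg and Vdovina [9], for contracting self-similar groupoids [1], and for self-similar bundles of abelian groups [2]. For general groupoids the answer is positive under a finiteness condition [3], and when the isotropy groups are direct limits of virtually torsion-free solvable groups [11]. Gonzales and Hume [10] reduce the second question, for amenable groupoids, to one about isotropy groups, and answer it for abelian isotropy among other cases. Martínez and Szakács [14] show that density can fail without amenability. Most recently Hume [12] has put forward a criterion for $J=0$ in terms of finite subgroups, under amenability assumptions on the isotropy. We do not use it; see (5.4).

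Our main result, Theorem (6.4), says that for **every** triple $(G,E,\varphi)$ the ideal $J_{\rm alg}$ is dense in $J$ for the strong operator topology of the regular representation. Thus
$$J=0\iff J_{\rm alg}=0,$$
with no assumption of contraction, faithfulness or amenability. When the groupoid is amenable, for instance when $G$ is any amenable group, we prove that $J_{\rm alg}$ is dense in norm.

Neither of the remaining hypotheses can be removed. In the last section we exhibit a finite graph for which norm density fails. We also exhibit a row-finite graph whose algebra is simple over every field, but whose reduced C\*-algebra is not simple. The latter gives a negative answer to the first question for general ample groupoids, which is listed as open in [9] and [2].

The finiteness of $E$ enters through a single observation: the stabilizer of an infinite path is reached from the stabilizer of its range by steps of bounded index. A finitely generated group has only finitely many subgroups of a given index, and this allows an induction on the size of the support of an element of the group ring. Sections 3 to 5 carry out this induction and concern only discrete groups.

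Several tools are borrowed. The passage from singular ideals to quasi-regular representations of isotropy groups, and the coset groupoid, come from Hume [11]. The use of the gauge action follows [9]. The ring-theoretic lemmas are due to Paré, Schelter, Quinn, Lorenz and Passman, and are credited where they appear.

## 2. The tight groupoid of $\mathcal S_{G,E}$

**2.1. Standing Hypothesis.** Except in (7.1), $G$ is a countable group acting on a finite graph $E=(E^0,E^1,r,d)$ without sources, and $\varphi:G\times E^1\to G$ satisfies
$$\varphi(gh,e)=\varphi(g,he)\varphi(h,e),\qquad \varphi(g,e)x=gx,$$
for all $g,h\in G$, $e\in E^1$ and $x\in E^0$.

We need some facts from [7: Sections 2–8], none of which depends on residual freeness. The action and the cocycle extend to the set $E^*$ of finite paths, so that
$$g(\alpha\beta)=(g\alpha)\big(\varphi(g,\alpha)\beta\big),\qquad \varphi(g,\alpha\beta)=\varphi\big(\varphi(g,\alpha),\beta\big).$$
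The action extends further to the compact space $E^\infty$ of infinite paths. We write $\xi|_n$ for the prefix of $\xi$ of length $n$, and $Z(\alpha)$ for the cylinder of $\alpha$.

The algebra $\mathcal O_{G,E}$ is universal for a Cuntz–Krieger $E$-family $\{p_x,s_e\}$ and a unitary representation $u$ of $G$ such that $u_gs_e=s_{ge}u_{\varphi(g,e)}$ and $u_gp_x=p_{gx}u_g$. Its unit is $\sum_xp_x$. The nonzero elements of the inverse semigroup $\mathcal S_{G,E}$ are the triples $t=(\alpha,g,\beta)$ with $d(\alpha)=g\,d(\beta)$. Such a triple maps $Z(\beta)$ onto $Z(\alpha)$ by $\beta\xi\mapsto\alpha\,g\xi$. We put
$$v_t=s_\alpha u_gs_\beta^*,\qquad p_\alpha=s_\alpha s_\alpha^*,\qquad \mathcal A=\operatorname{span}\{v_t\}.$$

The groupoid of germs of this action is $\mathcal G_{\rm tight}(\mathcal S_{G,E})$, and the sets $\Theta(t)$ of all germs of a given $t$ form a basis for its topology. There is an isomorphism $\mathcal O_{G,E}\cong C^*(\mathcal G_{\rm tight}(\mathcal S_{G,E}))$ sending $v_t$ to $1_{\Theta(t)}$. It carries $\mathcal A$ onto the complex Steinberg algebra.

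For a path $\gamma$ with $r(\gamma)=d(\beta)$, call $(\alpha\,g\gamma,\varphi(g,\gamma),\beta\gamma)$ the *refinement* of $(\alpha,g,\beta)$ by $\gamma$. By the definition of germs, two triples have the same germ at $\eta$ precisely when they have a common refinement defined at $\eta$.

Let $\breve G=\prod_{n\ge1}G\big/\bigoplus_{n\ge1}G$ be the corona of $G$, and let $\theta$ be its right shift automorphism. Let $\breve\Phi(g,\xi)\in\breve G$ be the class of the sequence $\big(\varphi(g,\xi|_{n-1})\big)_{n\geq1}$.

**2.2. Definition.** As in [7], $\mathcal G_{G,E}$ is the set of all
$$(\eta;\breve{\mathbf g},p-q;\zeta)\in E^\infty\times(\breve G\rtimes_\theta\mathbb Z)\times E^\infty,$$
where $p,q\ge0$, and $\mathbf g$ is a sequence in $G$ with
$$\mathbf g_{n+p+1}=\varphi(\mathbf g_{n+p},\zeta_{n+q}),\qquad \eta_{n+p}=\mathbf g_{n+p}\zeta_{n+q}\qquad(n\ge1).$$
The subset $\Omega(\alpha,g,\beta)$ consists of the elements having such a description with $\eta|_p=\alpha$, $\zeta|_q=\beta$ and $\mathbf g_{p+1}=g$.

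**2.3. Proposition.** *The formula*
$$F[\alpha,g,\beta;\beta\xi]=\big(\alpha\,g\xi;\ \theta^{|\alpha|}\breve\Phi(g,\xi),\ |\alpha|-|\beta|;\ \beta\xi\big)$$
*defines a groupoid isomorphism from $\mathcal G_{\rm tight}(\mathcal S_{G,E})$ onto $\mathcal G_{G,E}$, carrying each $\Theta(t)$ onto $\Omega(t)$.*

*Proof.* Since $\varphi(g,\gamma(\xi|_n))=\varphi(\varphi(g,\gamma),\xi|_n)$, the right-hand side is unchanged by refinement. So $F$ is well defined.

After refinement, a composable pair has the form $[\alpha,g,\beta;\beta\,h\xi]$, $[\beta,h,\delta;\delta\xi]$, with product $[\alpha,gh,\delta;\delta\xi]$. The cocycle identity gives $\breve\Phi(gh,\xi)=\breve\Phi(g,h\xi)\breve\Phi(h,\xi)$, so $F$ is multiplicative.

Suppose that two germs have the same image, and refine them until their third entries have equal length. They then read $[\alpha,g_i,\beta;\beta\xi]$, for $i=1,2$, where $g_1\xi=g_2\xi$, and $\varphi(g_1,\xi|_n)=\varphi(g_2,\xi|_n)$ for large $n$. For such an $n$ the refinements by $\xi|_n$ coincide, so the germs are equal. (In [7] residual freeness is used here to obtain $g_1=g_2$, which is more than we need.)

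Finally, in (2.2) put $\alpha=\eta|_p$, $\beta=\zeta|_q$, $g=\mathbf g_{p+1}$, and write $\zeta=\beta\xi$. The two equations say exactly that $d(\alpha)=g\,d(\beta)$, that $\mathbf g_{n+p}=\varphi(g,\xi|_{n-1})$ for all $n\ge1$, and that $\eta=\alpha\,g\xi$. Hence $F(\Theta(t))=\Omega(t)$, and $F$ is onto. $\square$

From now on we identify the two groupoids and denote them by $\mathcal G$. The regular representation $\Lambda$ of $\mathcal O_{G,E}$ on $\ell^2(\mathcal G)$ is given by $\Lambda(v_t)\delta_\gamma=\delta_{[t;r(\gamma)]\gamma}$, this being zero if $t$ is undefined at $r(\gamma)$. It is faithful on $\mathcal A$, and its range is $C^*_r(\mathcal G)$.

Let $C$ be the set of infinite paths lying on the boundary of none of the open sets $\Omega(t)\cap E^\infty$. This is the dense invariant set of *Hausdorff points*. Let $\Lambda_C$ be the restriction of $\Lambda$ to $\ell^2(d^{-1}(C))$, and put
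$$\mathcal J=\ker\Lambda_C,\qquad J=\Lambda(\mathcal J),\qquad J_{\rm alg}=\mathcal J\cap\mathcal A .$$
Then $J$ is the singular ideal, consisting of the elements of $C^*_r(\mathcal G)$ whose support has empty interior (see [13: Proposition 7.18] and [3: Lemma 4.1]). The quotient $\mathcal O_{G,E}/\mathcal J$ is the *essential* C\*-algebra of $\mathcal G$.

## 3. Subgroups of finite index

In this section we compare the ideals of a group ring with those of a subgroup of finite index. Ideals are two-sided unless otherwise stated. We begin with two known lemmas, proved here in the form we need. The first is Quinn's version [20] of the Paré–Schelter theorem [17].

**3.1. Lemma.** *Let $\mathfrak p$ be a ring, possibly without unit, let $S$ be a subring of $M_n(\mathfrak p)$, and let $\mathfrak j$ be an ideal of $S$. Suppose that for each $i$, every element of $\mathfrak p$ is the $i$-th entry of some diagonal matrix in $\mathfrak j$. Then $S^m\subseteq\mathfrak j$ for some $m$.*

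*Proof.* We use induction on $n$, the case $n=1$ being clear. Write
$$x=\begin{pmatrix}x'&u(x)\\ *&c(x)\end{pmatrix},\qquad x'\in M_{n-1}(\mathfrak p).$$
Given $x,y\in S$, choose a diagonal $t\in\mathfrak j$ with $c(t)=c(y)$. Then $u(xy)=x'u(y)+u(xt)$, so $u(xy)\equiv x'u(y)$ modulo $u(\mathfrak j)$.

It follows that the ring $S'$ generated by the corners $x'$ acts on $u(S)/u(\mathfrak j)$, and that the corners of elements of $\mathfrak j$ act as zero. By induction some power $S'^{\,m}$ acts as zero. Hence $S^{m+1}\subseteq\mathfrak j+S_1$, where $S_1=\{x\in S:u(x)=0\}$.

The subring $S_1$ contains the diagonal matrices of $\mathfrak j$, and $x\mapsto x'$ is multiplicative on it. By induction again, $S_1^k\subseteq\mathfrak j+\{y\in S_1:y'=0\}$ for some $k$. Take such a $y$, any $x\in S_1$, and a diagonal $t\in\mathfrak j$ with $c(t)=c(x)$. The last column of $x-t$ vanishes, and only the last row of $y$ can be nonzero. So $xy=ty\in\mathfrak j$. Thus $S_1^{k+1}\subseteq\mathfrak j$, and $S^{(m+1)(k+1)}\subseteq \mathfrak j$. $\square$

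The second is the essential form of Maschke's theorem, due to Lorenz and Passman; see [19]. Recall that a submodule is *essential* if it has nonzero intersection with every nonzero submodule.

**3.2. Lemma.** *Let $K$ be a normal subgroup of finite index in $L$, and let $\mathfrak p$ be an $L$-invariant ideal of $\mathbb CK$. Put $R=\mathbb CK/\mathfrak p$ and $B=\mathbb CL/\mathbb CL\,\mathfrak p$. If $W$ is an ideal of $B$ such that $Wx=0$ implies $x=0$, then $W\cap R$ is an essential left ideal of $R$.*

*Proof.* Choose a left $R$-submodule $U$ of $B$ which is maximal subject to $U\cap W=0$. Then $W\oplus U$ is an essential $R$-submodule, and so is $V=\bigcap_t t(W\oplus U)$, where $t$ runs over a transversal for $K$.

Now $V$ is a left ideal of $B$, and $V=W\oplus(U\cap V)$. Averaging the $R$-linear projection $V\to W$ over $L/K$ gives a $B$-linear projection. Its kernel $U'$ satisfies $WU'\subseteq W\cap U'=0$, so $U'=0$. Therefore $W=V$ is an essential $R$-submodule of $B$. $\square$

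Given a unitary representation of a group $H$, the *null space* of a set $\mathfrak a\subseteq\mathbb CH$ is the space of vectors killed by every element of $\mathfrak a$. The projection $q(\mathfrak a)$ onto it lies in the von Neumann algebra generated by the representation.

**3.3. Proposition.** *Let $L$ have finite index in $H$, let $\mathfrak a$ be an ideal of $\mathbb CL$, and let $\mathfrak a^\circ$ be the largest ideal of $\mathbb CH$ contained in $\mathbb CH\mathfrak a$. In any unitary representation $\rho$ of $H$, if $q(\mathfrak a)=0$ then $q(\mathfrak a^\circ)=0$.*

*Proof.* Suppose not. Restricting to the null space of $\mathfrak a^\circ$, we may assume that $\rho$ acts on a nonzero space, that $\rho(\mathfrak a^\circ)=0$, and that $q(\mathfrak a)=0$.

Let $K\subseteq L$ be normal and of finite index in $H$, and put $\mathfrak p=\mathbb CK\cap\ker\rho$. Let $R\subseteq B_L\subseteq B_H$ be the images of $\mathbb CK$, $\mathbb CL$, $\mathbb CH$ under $\rho\otimes\lambda_{H/K}$. The kernel of this representation is $\mathbb CH\mathfrak p$. So these are \*-algebras of operators to which (3.2) applies.

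Let $P$ be the kernel of $\rho$ on $B_H$, and consider the ideal $P'=\{x\in B_H:Px=0\}$. Since $P\cap R=0$, (3.2) gives $P'\ne0$. Since $P$ is self-adjoint, $P\cap P'=0$, whence $P'P=0$.

Let $\bar{\mathfrak a}$ be the image of $\mathfrak a$ in $B_L$, and put $W=\bar{\mathfrak a}+(P\cap B_L)$. If $x\in B_L$ and $Wx=0$, then $\rho(x)=0$, because $q(\mathfrak a)=0$. Then $x^*\in W$, so $x^*x=0$, and $x=0$. By (3.2), the finite intersection
$$\mathfrak b=\bigcap_{h\in H}h(W\cap R)h^{-1}$$
is an $H$-invariant ideal of $R$, essential as a left ideal.

If $y\in\mathfrak b$ and $y\mathfrak b=0$, then $yy^*y=0$, so $y=0$. The left annihilator of $\mathfrak b$ in $R$ is therefore zero. The same holds in $B_H$, which is a free right $R$-module. Consequently $P'\mathfrak b$ is a nonzero ideal of $B_H$. It meets $P$ trivially, and it lies in $B_H\bar{\mathfrak a}$, because $P'P=0$. Its inverse image $D$ in $\mathbb CH$ is thus an ideal with
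$$\mathfrak p\subseteq D\subseteq\mathbb CH\mathfrak a+\mathbb CH\mathfrak p,\qquad\rho(D)\ne0 .$$

Let $t_1,\dots,t_n$ be a transversal for $K$ in $H$. Say that a matrix $(p_{ij})\in M_n(\mathfrak p)$ *represents* $x\in D$ if
$$xt_j\equiv\sum_it_ip_{ij}\pmod{\mathbb CH\mathfrak a}\qquad\text{for all }j.$$
Every $x\in D$ is represented by some matrix. Representing matrices add and multiply as the elements do, since $\mathbb CH\mathfrak a$ is a left ideal and a right $\mathbb CK$-module. An element represented by $0$ lies in $\mathfrak a^\circ$, so $\rho$ kills it.

Hence the representing matrices form a ring $S$, and $(p_{ij})\mapsto\rho(x)$ is a well defined homomorphism of $S$ onto $\rho(D)$. Each $x\in\mathfrak p$ is represented by $\operatorname{diag}(t_i^{-1}xt_i)$, which therefore lies in the kernel. By (3.1), $\rho(D)$ is nilpotent. But $x\in D$ implies $x^*x\in D$, so $\rho(D)=0$, a contradiction. $\square$

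We now fix some notation. The subgroups of a countable group $\Gamma$ form a compact subspace of $\{0,1\}^\Gamma$. For a subgroup $X$, let $\delta_X\in\ell^2(\Gamma/X)$ be the basis vector of the trivial coset. For $a\in\mathbb C\Gamma$, the function $X\mapsto\|a\delta_X\|$ is locally constant. By a *family* in $\Gamma$ we mean a conjugation invariant set $\mathcal X$ of subgroups, and we put
$$\|a\|_{\mathcal X}=\sup_{X\in\mathcal X}\|\lambda_{\Gamma/X}(a)\|,$$
$$I(\mathcal X)=\{a:\|a\|_{\mathcal X}=0\}=\{a:a\delta_X=0\text{ for all }X\in\mathcal X\}.$$
The supremum over the empty family is zero. As $\|\lambda_{\Gamma/X}(a)\|$ is lower semicontinuous in $X$, passing to the closure of $\mathcal X$ changes nothing.

For a subgroup $L$, the sets $\mathcal X\cap L=\{X\cap L:X\in\mathcal X\}$ and $\mathcal X_L=\{X\in\mathcal X:X\subseteq L\}$ are families in $L$, closed if $\mathcal X$ is. Let $a|_L$ be the part of $a$ supported on $L$. Since $L/(X\cap L)$ embeds in $\Gamma/X$, we have for $b\in\mathbb CL$ and $a\in\mathbb C\Gamma$ that
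$$I(\mathcal X\cap L)=I(\mathcal X)\cap\mathbb CL,\qquad\|b\|_{\mathcal X\cap L}\le\|b\|_{\mathcal X},\qquad\big\|a|_L\big\|_{\mathcal X_L}\le\|a\|_{\mathcal X}.\tag{3.4}$$

**3.5. Corollary.** *Let $\mathcal X$ be a family in $H$. Let $(L_j,\mathfrak a_j)$, for $1\le j\le n$, be a conjugation invariant collection of pairs, with $L_j$ of finite index in $H$ and $\mathfrak a_j$ an ideal of $\mathbb CL_j$. Suppose that for every $X\in\mathcal X$ there is a $j$ with $\mathfrak a_j\delta_X=0$. Then, in every unitary representation of $H$,*
$$q(I(\mathcal X))\le\bigvee_jq(\mathfrak a_j).$$

*Proof.* The range of $1-\bigvee_jq(\mathfrak a_j)$ is an invariant subspace in which each $\mathfrak a_j$ has zero null space. By (3.3) the same is true of each $\mathfrak a_j^\circ$, and hence of the product $\mathfrak a_1^\circ\cdots\mathfrak a_n^\circ$. This product kills every $\delta_X$, so it lies in $I(\mathcal X)$. Thus $q(I(\mathcal X))$ vanishes on that subspace. $\square$

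## 4. Tame subgroups

Fix an integer $\kappa\ge1$. The following notion isolates what we will need to know about stabilizers of infinite paths.

**4.1. Definition.** A subgroup $X$ of $\Gamma$ is *tame* if, for every finitely generated subgroup $H\subseteq\Gamma$, either $X\cap H$ is normal in $H$, or it is contained in a proper subgroup of $H$ of index at most $\kappa$. A family is tame if all of its members are.

**4.2. Proposition.**

(i) *The tame subgroups of $\Gamma$ form a closed set.*

(ii) *Let $X$ be tame. Then $X\cap L$ is tame in $L$ for every subgroup $L$, and $X/M$ is tame in $\Gamma/M$ for every normal subgroup $M$ of $\Gamma$ contained in $X$.*

(iii) *If $\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ are subgroups with $[\Gamma_n:\Gamma_{n+1}]\le\kappa$, then every normal subgroup of $\bigcap_n\Gamma_n$ is tame in $\Gamma$.*

*Proof.* A finitely generated $H$ has only finitely many subgroups of index at most $\kappa$. The condition imposed by $H$ is thus a finite union of closed conditions, which proves (i).

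The first half of (ii) is immediate. For the second, lift a finitely generated subgroup of $\Gamma/M$ to a finitely generated $H\subseteq\Gamma$. A subgroup of $H$ containing $X\cap H$ contains $M\cap H$, so its index is unchanged in the quotient.

In (iii), if $H\subseteq\bigcap_n\Gamma_n$, the first alternative of (4.1) holds. Otherwise the second holds with $H\cap\Gamma_n$, where $n$ is least such that $H\not\subseteq\Gamma_n$. $\square$

Our first induction produces a partition of unity by positive operators.

**4.3. Proposition.** *Let $\mathcal X$ be a tame family in $\Gamma$, and let $\rho$ be a unitary representation killing $I(\mathcal X)$. For every finite $F\subseteq\Gamma$ there are finitely many $X_i\in\mathcal X$ and positive operators $P_i$ such that*
$$\sum_iP_i=1,\qquad \rho(g)P_i=P_i\quad\text{for all }g\in X_i\cap F.$$

*Proof.* We use induction on $|F|$, for all $\Gamma$, $\mathcal X$ and $\rho$ at once. By (3.4) and (4.2.ii) we may assume that $F$ generates $\Gamma$. Consider the following finitely many pairs:

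(a) $(L,I(\mathcal X_L))$, for each proper subgroup $L$ of index at most $\kappa$;

(b) $(\Gamma,\mathfrak a_A)$, for each set $A$ of the form $X\cap F$ with $X\in\mathcal X$ normal, where $\mathfrak a_A$ is the ideal generated by $\{g-1:g\in A\}$.

By tameness, (3.5) applies. So the null projections $q_j$ of these ideals have supremum $1$.

Put $w=\sum_jq_j$. Conjugation by $\rho(\Gamma)$ permutes the summands, so $w$ commutes with $\rho(\Gamma)$, and hence with each $q_j\in\rho(\Gamma)''$. As $w\ge q_j$, the spectral projection of $w$ for $[0,1)$ is orthogonal to every $q_j$. Therefore $w\ge1$.

We claim that each $q_j$ is a finite sum of positive operators $Q_{ji}$, with $\rho(g)Q_{ji}=Q_{ji}$ for $g\in X_{ji}\cap F$, where $X_{ji}\in\mathcal X$. In case (b), $q_j$ itself will do. In case (a) we have $|F\cap L|<|F|$, and the members of $\mathcal X_L$ meet $F$ inside $F\cap L$. So we may apply the induction hypothesis to the representation of $L$ on the range of $q_j$.

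The operators $w^{-1/2}Q_{ji}w^{-1/2}$ now have the required properties. $\square$

**4.4. Theorem.** *Let $\mathcal X$ be a closed tame family in a countable amenable group $\Gamma$. If a unitary representation $\rho$ kills $I(\mathcal X)$, then $\|\rho(a)\|\le\|a\|_{\mathcal X}$ for all $a\in\mathbb C\Gamma$.*

*Proof.* Let $\mathcal H\neq0$ be the space of $\rho$, and let $U_g$ be the clopen set $\{X\in\mathcal X:g\in X\}$. Let $\mathcal P$ be the set of unital positive maps $P:C(\mathcal X)\to B(\mathcal H)$ such that $\rho(g)P(f)=P(f)$ whenever $f$ is supported in $U_g$. It is convex, and compact in the pointwise weak operator topology.

The maps $f\mapsto\sum_if(X_i)P_i$ given by (4.3) satisfy this condition for $g\in F$. Any cluster point, as $F$ increases, lies in $\mathcal P$, so $\mathcal P$ is nonempty. The formula $(h\cdot P)(f)=\rho(h)P(h^{-1}\cdot f)\rho(h)^*$ defines a continuous affine action of $\Gamma$ on $\mathcal P$. By amenability there is a fixed point $P$.

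On the Stinespring space $C(\mathcal X)\otimes_P\mathcal H$, let $C(\mathcal X)$ act by multiplication, and put
$$\tilde\rho(g)(f\otimes\psi)=g\cdot f\otimes\rho(g)\psi.$$
This is a covariant pair, and $\tilde\rho$ contains $\rho$. If $f$ is supported in $U_g$, then $g\cdot f=f$, and $f\otimes(\rho(g)\psi-\psi)$ has norm zero. Hence
$$\tilde\rho(g)1_{U_g}=1_{U_g}.\tag{4.4.1}$$

Let $\mathcal K$ be the coset groupoid of [11]. It is the quotient of $\Gamma\ltimes\mathcal X$ in which $(g,X)$ and $(h,X)$ are identified when $gX=hX$. It is étale, and it is Hausdorff because each $U_g$ is clopen. It is amenable, as one sees by pushing the uniform measures on Følner sets of $\Gamma$ forward to the range fibers $X\backslash\Gamma$.

By (4.4.1), the covariant pair factors through a \*-representation of $C_c(\mathcal K)$. The full and reduced norms on $C_c(\mathcal K)$ agree [4: Corollary 5.6.17], and the regular representation of $\mathcal K$ at $X$ restricts to $\lambda_{\Gamma/X}$ on $\Gamma$. Hence $\|\rho(a)\|\le\|\tilde\rho(a)\|\le\|a\|_{\mathcal X}$. $\square$

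## 5. The regular representation

Our next goal is to remove amenability from (4.4) when $\rho$ is a part of the regular representation. In this section null projections are taken in the regular representation. We denote the group von Neumann algebra by $W^*(H)$, and its trace by $\tau$.

Let $\Delta(H)$ be the subgroup of elements of $H$ with finitely many conjugates, and let $T(H)$ be the set of torsion elements of $\Delta(H)$. The following facts are standard [18: Chapter 4]. The set $T(H)$ is the directed union of the finite normal subgroups of $H$. For a subgroup $L$ one has $T(H)\cap L\subseteq T(L)$, with equality if $L$ has finite index. A finitely generated subgroup $D$ of $\Delta(H)$ has a central free abelian subgroup of finite index, and $D/(D\cap T(H))$ is free abelian.

The next lemma is an analytic form of the classical fact that annihilator ideals of group rings are controlled by $T(H)$, for which see the same chapter.

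**5.1. Lemma.** *If $\mathfrak a$ is an ideal of $\mathbb CH$, then $q(\mathfrak a)$ is central in $W^*(H)$ and belongs to $W^*(T(H))$.*

*Proof.* The null space is invariant under left and right translations, so $q=q(\mathfrak a)$ is central. Its Fourier coefficients form a square summable class function, so $q\in W^*(\Delta(H))$.

Let $\mathfrak c=\{x\in\mathbb C\Delta(H):xq=0\}$. Splitting elements of $\mathfrak a$ along the cosets of $\Delta(H)$ shows that $\mathfrak a\subseteq\mathbb CH\mathfrak c$. Hence $q=q(\mathfrak c)$. So $q$ is the decreasing limit of the projections $q_D=q(\mathfrak c\cap\mathbb CD)$, where $D$ runs over the finitely generated subgroups of $\Delta(H)$. Each $q_D$ is central in $W^*(D)$, and it suffices to show that it is supported on $T(H)$.

Let $\mathbb Z^k$ be central of index $m$ in $D$. Then $\mathbb CD$ acts on $\ell^2(D)=L^2(\mathbb T^k)^m$ by matrices of Laurent polynomials. A matrix of Laurent polynomials has almost everywhere constant rank. So $\tau(q(\mathfrak s))\in\frac1m\mathbb Z$ for every finite subset $\mathfrak s$ of $\mathbb CD$, and hence for every subset.

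A character $\chi$ of $D/(D\cap T(H))$ gives an automorphism $\alpha_\chi$ of $W^*(D)$, with $\alpha_\chi(g)=\chi(g)g$. The product $q_D\,\alpha_\chi(q_D)$ is again the null projection of a subset of $\mathbb CD$. Its trace is thus a continuous, discretely valued function of $\chi$. The characters form a connected torus, so this trace always equals $\tau(q_D)$. Hence $\alpha_\chi(q_D)=q_D$ for all $\chi$, and $q_D$ is supported on $D\cap T(H)$. $\square$

**5.2. Proposition.** *Let $\mathcal X$ be a closed tame family in a countable group $H$, and let $h\in W^*(T(H))$ be positive, with $I(\mathcal X)h=0$. Then*
$$|\tau(ha)|\le\tau(h)\,\|a\|_{\mathcal X}\qquad\text{for all }a\in\mathbb CH .$$

*Proof.* We use induction on the size of the support of $a$, for all $H$, $\mathcal X$ and $h$ at once. The case $a=0$ is trivial.

Let $H'$ be the subgroup generated by the support of $a$. The conditional expectation of $h$ onto $W^*(H')$ is positive, lies in $W^*(T(H'))$, and is killed by $I(\mathcal X)\cap\mathbb CH'$. By (3.4) we may therefore assume that $H=H'$.

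Write $T=T(H)$. There are only finitely many subgroups of index at most $\kappa$. So we may choose a finite normal subgroup $N$ such that each of them which contains $N$ also contains $T$. Let $L_1,\dots,L_n$ be the proper subgroups of index at most $\kappa$ containing $T$. Let $K$ be the intersection of all subgroups of index at most $|N|$. It is normal and of finite index.

We claim that

(\*) *every $X\in\mathcal X$ either lies in some $L_j$, or is normalized by $K$.*

Subgroups of finite index in $H$ are finitely generated. So tameness gives a chain $H=H_0\supsetneq H_1\supsetneq\cdots$ of subgroups containing $X$, with successive indices at most $\kappa$, which stops only on reaching a group normalizing $X$. If $NH_i\ne H$ for some $i$, then the first such $NH_i$ has index at most $\kappa$, and so is one of the $L_j$. Otherwise $[H:H_i]\le|N|$ for all $i$. The chain then stops, and its last term contains $K$. This proves (\*).

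Put $L_0=T$, and for $0\le j\le n$ let
$$I_j=I(\mathcal X_{L_j}),\qquad q_j=q(I_j).$$
Each $q_j$ is a central projection of $W^*(T)$. This is clear for $j=0$, and for $j\ge1$ it follows from (5.1), since $T(L_j)=T$. We next prove that
$$(1-q_0)(1-q_1)\cdots(1-q_n)\,h=0.\tag{5.2.1}$$

For a finite normal subgroup $N'$ of $H$, let $e$ be the unit of the ideal $I_0\cap\mathbb CN'$. Since $I_0$ is $H$-invariant, $e$ is a central projection of $\mathbb CH$. As $N'$ grows, these projections increase to $1-q_0$. Fix one of them, and consider the compact set
$$\mathcal Y=\{X\in\mathcal X:\ K\text{ normalizes }X,\ e\delta_X\ne0\}.$$
No member of $\mathcal Y$ lies in $T$, because $e\in I_0$. By compactness there are $g_1,\dots,g_s\notin T$ such that each member of $\mathcal Y$ contains some $g_i$.

The $K$-conjugates of $g_i$ generate an infinite group, since otherwise $g_i$ would belong to $T$. The intersection $M_i$ of that group with $K$ is an infinite normal subgroup of $K$, and each member of $\mathcal Y$ contains some $M_i$.

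By (\*), we may apply (3.5) to the pairs $(L_j,I_j)$ with $j\ge1$, the pair $(H,\mathbb CHe)$, and the pairs $(K,\omega_M)$. Here $M$ runs over the finitely many $H$-conjugates of the $M_i$, and $\omega_M$ is the kernel of $\mathbb CK\to\mathbb C[K/M]$. An infinite group fixes no nonzero vector of $\ell^2(H)$, so $q(\omega_M)=0$. We obtain
$$q(I(\mathcal X))\le(1-e)\vee q_1\vee\dots\vee q_n.$$
Thus $e(1-q_1)\cdots(1-q_n)h=0$, and (5.2.1) follows on letting $N'$ grow.

By (5.2.1), $h$ is the sum of the positive elements $h_j=q_j\prod_{i<j}(1-q_i)\,h$ of $W^*(T)$. They satisfy $I_jh_j=0$. Put $a_j=a|_{L_j}$. We assert that
$$|\tau(h_ja)|=|\tau(h_ja_j)|\le\tau(h_j)\,\|a_j\|_{\mathcal X_{L_j}}\le\tau(h_j)\,\|a\|_{\mathcal X}.$$
The equality holds because $T\subseteq L_j$, and the last inequality is (3.4).

For $j\ge1$ the middle inequality is the induction hypothesis, as the proper subgroup $L_j$ cannot contain the support of $a$. For $j=0$, the element $a_0$ lies in the group algebra of a finite subgroup of $T$. On that finite dimensional C\*-algebra, $\tau(h_0\,\cdot)$ is a positive functional vanishing on the elements of $I_0$. It is therefore bounded by $\tau(h_0)$ times the quotient norm, which is $\|\cdot\|_{\mathcal X_{L_0}}$.

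Summing over $j$ concludes the proof. $\square$

**5.3. Theorem.** *Let $\mathcal X$ be a closed tame family in a countable group $\Gamma$. If $\rho$ is contained in a multiple of the regular representation and kills $I(\mathcal X)$, then $\|\rho(a)\|\le\|a\|_{\mathcal X}$ for all $a\in\mathbb C\Gamma$.*

*Proof.* Let $q=q(I(\mathcal X))$. Then $\rho$ is contained in a multiple of the representation on $q\ell^2(\Gamma)$. By (5.1) we may take $h=q$ in (5.2). Since $\tau$ is faithful,
$$\|\rho(a)\|\le\|qa\|=\lim_n\tau\big(q(a^*a)^n\big)^{1/2n}\le\|a\|_{\mathcal X}.\qquad\square$$

**5.4. Remark.** In particular, for a tame family, $\bigoplus_X\lambda_{\Gamma/X}$ weakly contains $\lambda_\Gamma$ if and only if $I(\mathcal X)=0$. The infinite members of $\mathcal X$ cannot be discarded from this criterion. For $\Gamma=\bigoplus_{\mathbb N}\mathbb Z/2$, the subgroups of index at most two form a closed family with no finite member. Yet every character of $\Gamma$ occurs in one of their quasi-regular representations. This example seems to conflict with the necessity half of [12: Corollary B], as it is stated there.

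## 6. The singular ideal of $\mathcal G_{G,E}$

We return to (2.1), and take $\kappa=\max_x|r^{-1}(x)|$. For a vertex $x$ with stabilizer $G_x$, define a \*-homomorphism
$$u_x:\mathbb CG_x\to\mathcal A,\qquad u_x(g)=u_gp_x,$$
and let $B_x$ be the closure of its range in $\mathcal O_{G,E}$.

**6.1. Lemma.** *The sets $\mathcal J\cap B_x$, for $x\in E^0$, generate $\mathcal J$ as a closed ideal.*

*Proof.* The gauge action multiplies $s_\alpha u_gs_\beta^*$ by $z^{|\alpha|-|\beta|}$. It is implemented in $\Lambda_C$ by diagonal unitaries, so it preserves $\mathcal J$. Hence $\mathcal J$ is generated by its homogeneous elements $y$, and so by the gauge invariant elements $y^*y$.

The fixed point algebra is the closure of the increasing union of the C\*-algebras
$$\mathcal F_n=\overline{\operatorname{span}}\{s_\alpha u_gs_\beta^*:|\alpha|=|\beta|=n\}.$$
So $\mathcal J$ is generated by the sets $\mathcal J\cap\mathcal F_n$. An element $y$ of such a set is the finite sum of the terms $s_\alpha(s_\alpha^*ys_\beta)s_\beta^*$, with $|\alpha|=|\beta|=n$. Each middle factor is either zero or lies in $u_g(\mathcal J\cap B_{d(\beta)})$, where $g\,d(\beta)=d(\alpha)$. $\square$

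For $\eta\in E^\infty$, let $G_\eta$ be its stabilizer, and put
$$G_{(\eta)}=\{g\in G_\eta:\varphi(g,\eta|_n)=1\text{ for large }n\},\qquad\Gamma_\eta=G_\eta/G_{(\eta)}.$$
Thus $G_{(\eta)}$ is the kernel of the lag homomorphism $\breve\Phi(\cdot,\eta):G_\eta\to\breve G$.

If $x=r(\eta)$, then $G_x$ permutes the basis vectors $\delta_\gamma$ of $\ell^2(\mathcal G)$ with $r(\gamma)\in Z(x)$. By (2.3), the stabilizer of $\delta_\gamma$ is $G_{(\eta)}$ when $r(\gamma)=\eta$. Applying (4.2.iii) to the stabilizers of the prefixes of $\eta$, we see that $G_{(\eta)}$ is tame in $G_x$.

Given a representation $\sigma$ of $\mathcal O_{G,E}$, and $\xi\in E^\infty$, let $\mathcal H_\xi$ be the space of vectors fixed by all the projections $\sigma(p_{\xi|_n})$. These spaces are mutually orthogonal. The operator $\sigma(v_t)$ maps $\mathcal H_\xi$ into $\mathcal H_{t\xi}$, or to zero if $t\xi$ is undefined. The group $G_\xi$ acts on $\mathcal H_\xi$, and $G_{(\xi)}$ acts trivially, so we get a unitary representation $\rho_\xi$ of $\Gamma_\xi$.

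**6.2. Proposition.** *Let $\sigma$ be a representation of $\mathcal O_{G,E}$ killing $J_{\rm alg}$. Suppose that for every $\xi$, either $\Gamma_\xi$ is amenable, or $\rho_\xi$ is contained in a multiple of its regular representation. Then $\sigma(\mathcal J)$ vanishes on every $\mathcal H_\xi$.*

*Proof.* Fix $\xi$, let $x=r(\xi)$, and put
$$\mathcal Y_n=\overline{\{G_{(\eta)}:\eta\in C\cap Z(\xi|_n)\}},\qquad\mathcal Y=\bigcap_{n\ge0}\mathcal Y_n .$$
Then $\mathcal Y_0$ is a closed tame family in $G_x$. By the above description of stabilizers,
$$\|b\|_{\mathcal Y_0}=\|\Lambda_C(u_x(b))\|\qquad(b\in\mathbb CG_x).$$

An element of $G_{(\xi)}$ lies in $G_{(\eta)}$ for all $\eta$ near $\xi$, while an element outside $G_\xi$ moves all $\eta$ near $\xi$. So every member of $\mathcal Y$ lies between $G_{(\xi)}$ and $G_\xi$. Also $\mathcal Y$ is $G_\xi$-invariant. By (4.2), its image $\mathcal X$ in $\Gamma_\xi$ is a closed tame family.

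We claim that $\rho_\xi$ kills $I(\mathcal X)$. Let $b\in\mathbb CG_\xi$ lift an element of $I(\mathcal X)$. The open set $\{X:b\delta_X=0\}$ contains $\mathcal Y$, so by compactness it contains some $\mathcal Y_n$. This implies that $u_x(b)p_{\xi|_n}\in J_{\rm alg}$. Hence $\sigma(u_x(b))$ vanishes on $\mathcal H_\xi$, as claimed.

By (4.4) or (5.3), we have $\|\rho_\xi(a)\|\le\|a\|_{\mathcal X}$ for all $a\in\mathbb C\Gamma_\xi$. Now let $\psi\in\mathcal H_\xi$ be a unit vector, let $b\in\mathbb CG_x$, and let $a$ be the image of $b|_{G_\xi}$ in $\mathbb C\Gamma_\xi$. Elements outside $G_\xi$ move $\psi$ to orthogonal vectors. So, using (3.4),
$$|\langle\sigma(u_x(b))\psi,\psi\rangle|=|\langle\rho_\xi(a)\psi,\psi\rangle|\le\|a\|_{\mathcal X}\le\|b\|_{\mathcal Y_0}=\|\Lambda_C(u_x(b))\|.$$
This inequality extends to $B_x$ by continuity. Applying it to $y^*y$, we see that every $y\in\mathcal J\cap B_x$ kills $\psi$. For $x'\ne x$, the whole of $B_{x'}$ kills $\psi$.

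Since $\bigoplus_\xi\mathcal H_\xi$ is an invariant subspace, the result follows from (6.1). $\square$

By Renault's theorem [21], $\mathcal G$ is amenable precisely when there are Borel functions $m_n\ge0$ on $\mathcal G$, with sum one on each range fiber, such that
$$\sum_{r(\gamma')=d(\gamma)}|m_n(\gamma\gamma')-m_n(\gamma')|\longrightarrow0\qquad\text{for all }\gamma\in\mathcal G.$$
In that case each $\Gamma_\xi$ is amenable, since it acts freely on $r^{-1}(\xi)$ with almost invariant probability measures.

The next lemma is a form of the principle that ideals are determined by their isotropy fibers. This is due to Christensen and Neshveyev [5], and to Gonzales and Hume [10] in the non-Hausdorff case. We give a direct proof.

**6.3. Lemma.** *Suppose that $\mathcal G$ is amenable. Let $\mathcal I$ be an ideal in a quotient $B$ of $\mathcal O_{G,E}$. If $\mathcal I$ vanishes on all the spaces $\mathcal H_\xi$, in all representations of $B$, then $\mathcal I=0$.*

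*Proof.* Let $y\in\mathcal I$ and $\xi\in E^\infty$. We claim that $\|yp_{\xi|_k}\|$ decreases to zero. Otherwise there are states $\phi_k$ with $\phi_k(p_{\xi|_k})=1$ and $\phi_k(y^*y)\ge c>0$. The cyclic vector of a cluster point of the $\phi_k$ then lies in $\mathcal H_\xi$ and is not killed by $y$. This proves the claim. By compactness of $E^\infty$, it follows that
$$\mathbb E_k(y):=\sum_{|\alpha|=k}p_\alpha yp_\alpha\longrightarrow0\qquad(y\in\mathcal I).$$

Represent $B$ faithfully on a Hilbert space, and extend the representation $1_{Z(\alpha)}\mapsto p_\alpha$ of $C(E^\infty)$ to bounded Borel functions. Then $fv_t=v_t(f\circ t)$. Hence $\mathbb E_k(v_t)$ converges strongly to $v_t1_{\{\xi:\,t\xi=\xi\}}$. The maps $\mathbb E_k$ therefore converge on $B$, pointwise strongly, to a completely positive map $\mathbb E$ which kills $\mathcal I$.

Let $\mu_n^\xi$ be the image under $d$ of the measure $m_n$ on $r^{-1}(\xi)$. It is a probability measure on the orbit of $\xi$, and $\|\mu_n^{t\xi}-\mu_n^\xi\|_1\to0$. Enumerate the nonzero elements of $\mathcal S_{G,E}$ as $t_1,t_2,\dots$. For fixed $n$, define Borel functions $f_i$ by
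$$f_i(\xi)=\mu_n^\xi(t_i\xi)^{1/2}$$
if $t_i\xi$ is defined and is not equal to $t_j\xi$ for any $j<i$, and by $f_i(\xi)=0$ otherwise. The maps
$$\Psi_{n,l}(y)=\sum_{i,j\le l}f_i\,v_{t_i}^*\,\mathbb E(v_{t_i}yv_{t_j}^*)\,v_{t_j}f_j$$
are completely positive and kill $\mathcal I$. The formula for $\mathbb E$ gives $\Psi_{n,l}(v_t)=v_tk_{n,l}$, where, on the domain of $t$,
$$k_{n,l}(\xi)=\sum_{i,j\le l,\ \,t_it\xi=t_j\xi}f_i(t\xi)f_j(\xi).$$
As $l\to\infty$, this increases to $\sum_\zeta\big(\mu_n^{t\xi}(\zeta)\mu_n^\xi(\zeta)\big)^{1/2}$. The last sum is at most $1$, and tends to $1$ as $n\to\infty$.

In particular $\Psi_{n,l}(1)\le1$, so each $\Psi_{n,l}$ is contractive. Moreover $\lim_n\lim_l\Psi_{n,l}(a)=a$ strongly, for every $a$ in the image of $\mathcal A$. For such an $a$, and $y\in\mathcal I$, we conclude that $\|a\|\le\|a-y\|$. Letting $a$ tend to $y$ gives $y=0$. $\square$

We can now collect our results.

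**6.4. Theorem.** *Let $(G,E,\varphi)$ be any triple satisfying (2.1).*

(i) *$\mathcal O_{G,E}$ is isomorphic to the C\*-algebra of the groupoid $\mathcal G_{G,E}$ of (2.2), with the topology generated by the sets $\Omega(\alpha,g,\beta)$.*

(ii) *$\Lambda(J_{\rm alg})$ is dense in the singular ideal $J$ for the strong operator topology on $\ell^2(\mathcal G_{G,E})$. In particular, $J=0$ if and only if $J_{\rm alg}=0$.*

(iii) *If $\mathcal G_{G,E}$ is amenable, then $J_{\rm alg}$ is norm dense in $\mathcal J$, and hence $\Lambda(J_{\rm alg})$ is norm dense in $J$. Thus the essential C\*-algebra is obtained from $\mathcal O_{G,E}$ by imposing the algebraic relations $J_{\rm alg}=0$.*

*Proof.* Point (i) follows from (2.3).

For (ii), let $V$ be the null space of $\Lambda(J_{\rm alg})$. It is invariant, and we let $\sigma$ be the restriction of $\Lambda$ to it. The projection onto $\ell^2(r^{-1}(\xi))$ is the strong limit of the $\Lambda(p_{\xi|_n})$, so it preserves $V$. Hence $V$ is the direct sum of the spaces $\mathcal H_\xi=V\cap\ell^2(r^{-1}(\xi))$.

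Since $\Gamma_\xi$ acts freely on $r^{-1}(\xi)$, Proposition (6.2) applies and shows that $J$ kills $V$. The strong closures of $\Lambda(J_{\rm alg})$ and of $J$ are thus ideals of the von Neumann algebra $C^*_r(\mathcal G)''$ with the same null space. So they are equal.

For (iii), let $B=\mathcal O_{G,E}/\overline{J_{\rm alg}}$. Every $\Gamma_\xi$ is amenable, so (6.2) applies to every representation of $B$. By (6.3), the image of $\mathcal J$ in $B$ is zero. $\square$

The hypothesis of (iii) holds whenever $G$ is amenable, and also for contracting self-similar groups [15]. In the residually free case the groupoid is Hausdorff, so $J=0$, and (i) is [7: Theorem 9.5].

For the application to simplicity we recall two results about a second countable ample groupoid. Its Steinberg algebra over a field is simple if and only if the groupoid is minimal and effective, and the support of each nonzero element has nonempty interior [6: Theorem 3.14]. If the groupoid is minimal and effective, then its essential C\*-algebra is simple [13: Theorem 7.26].

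**6.5. Corollary.** *If $\mathcal A$ is simple, then so is $C^*_r(\mathcal G_{G,E})$. The converse holds when $\mathcal G_{G,E}$ is effective. In particular, the two conditions are equivalent for every countable self-similar group acting faithfully over a finite alphabet with at least two letters.*

*Proof.* If $\mathcal A$ is simple, then $\mathcal G$ is minimal and effective, and $J_{\rm alg}=0$. By (6.4.ii), $J=0$. So $C^*_r(\mathcal G)$ equals the essential algebra, which is simple.

Conversely, simplicity of $C^*_r(\mathcal G)$ forces $\mathcal G$ to be minimal and $J$ to vanish. So $\mathcal A$ is simple if $\mathcal G$ is effective. The groupoid of a faithful self-similar group is always effective; see [16] and [9: Section 4]. $\square$

This removes the contraction hypothesis from the equivalence proved in [9].

## 7. Two counterexamples

It is suggested in [7] that finiteness of the graph is probably dispensable. The groupoid of germs and Proposition (2.3) do make sense, without change, for row-finite graphs with no sources. We will now see that (6.4.ii) and (6.5) fail in that generality.

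**7.1. Theorem.** *There is a finitely generated group acting, with a cocycle, on a countable row-finite graph without sources, such that $\mathcal G_{G,E}$ is minimal and effective and its Steinberg algebra over every field is simple, while $C^*_r(\mathcal G_{G,E})$ has a nonzero singular ideal. In particular, $C^*_r(\mathcal G_{G,E})$ is not simple.*

*Proof.* Let $G$ be the free product of five groups of order two, with generators $a_1,\dots,a_5$. We use the permutation actions familiar from the classical proof that free groups are residually finite. For a reduced word $w=a_{i_n}\cdots a_{i_1}$, let $G$ act on $Y_w=\{0,\dots,n\}$ as follows: $a_i$ exchanges $k-1$ and $k$ whenever $i_k=i$, and fixes all other points. Then

(a) each point is moved by at most two of the generators;

(b) $w$ is the only element of length at most $n$ taking $0$ to $n$.

Let $Y_n$ be the disjoint union of the $Y_w$ with $|w|\le n$. The graph has vertices $x_0,x_1,\dots$. The edges with range $x_n$ are one edge $c_n$ with source $x_{n+1}$, and a copy of $Y_n$, all of whose members have source $x_0$. The group fixes each $x_n$ and each $c_n$, and acts on $Y_n$ as above. The cocycle is
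$$\varphi(g,c_n)=g,\qquad\varphi(g,y)=1\quad(y\in Y_n).$$

The graph is strongly connected, so the groupoid is minimal. Suppose that $(\alpha,g,\beta)$ fixes $Z(\beta)$ pointwise. Then $Z(\alpha)=Z(\beta)$, and since every vertex receives at least two edges, $\alpha=\beta$. So $g$ acts trivially on $Y_m$ for all large $m$, whence $g=1$ by (b). As the sets $\Omega(t)$ form a basis, the groupoid is effective.

Let $f$ be a nonzero element of the Steinberg algebra over any field. By refinement, write it as a combination of characteristic functions of sets $\Omega(\alpha,g,\beta)$, with all the $\beta$ of the same length. Sets with different pairs $(\alpha,\beta)$ are disjoint. Fix a pair which occurs, say with $d(\beta)=x_n$, and let $k_g$ be the coefficient of $\Omega(\alpha,g,\beta)$.

Choose $w$ of maximal length with $k_w\ne0$, and $m\ge\max(n,|w|)$. Let $y$ be the point $0$ of $Y_w\subseteq Y_m$, and put $\mu=c_n\cdots c_{m-1}y$. Since $\varphi(g,\mu)=1$ for all $g$, on the nonempty open set $\Omega(\alpha\,w\mu,1,\beta\mu)$ the function $f$ has the constant value
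$$\sum_{gy=wy}k_g=k_w\neq0,$$
by (b). So the Steinberg algebra is simple, by [6: Theorem 3.14].

Now let $b=\sum_i(1-a_i)/2$. On $\ell^2(Y_w)$ the projection $(1-a_i)/2$ is dominated by the characteristic function of the set of points moved by $a_i$. So $0\le b\le2$ there, by (a). In the regular representation of $G$, on the other hand, $\|b\|\ge\tau(b)=5/2$.

Let $\xi=c_0c_1\cdots$. The group permutes the basis vectors $\delta_\gamma$ with $r(\gamma)\in Z(x_0)$. The orbit of $\delta_\gamma$ is free if $r(\gamma)=\xi$, and is isomorphic to some $Y_w$ otherwise. Therefore the positive part of
$$\Lambda\big(u_{x_0}(b-2)\big)$$
is a nonzero element of $C^*_r(\mathcal G_{G,E})$ supported in $r^{-1}(\xi)$. This set has empty interior, because $\xi$ is not isolated. So the element is singular. $\square$

The closure of the family of point stabilizers of the $Y_w$ also gives a negative answer to [11: Question 1.2], and shows that tameness cannot be omitted from (5.3).

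Our last example shows that, without amenability, strong density in (6.4.ii) cannot be improved to norm density. It adapts to a finite graph the spectral gap idea of Martínez and Szakács [14].

**7.2. Example.** Let $G=\mathbb F_2\times\mathbb Z$, where $\mathbb F_2$ is free on $a,b$, and $c$ generates $\mathbb Z$. Let $E$ have vertices $x,y,z$, with loops $\ell_x,\ell_y,\ell_z$, a second loop $k$ at $z$, an edge $e$ from $y$ to $x$, and an edge $e'$ from $z$ to $x$. Let $G$ act trivially on $E$. Let $\varphi(\cdot,e')$ be the projection onto $\mathbb Z$, let $\varphi(\cdot,k)$ be trivial, and let $\varphi$ be the identity of $G$ on the other edges.

Put $\eta_n=\ell_x^ne'\ell_z^\infty$. Then $G_{(\eta_n)}=\mathbb F_2$. Also $\eta_n\notin C$, since $\eta_n$ lies on the boundary of $\Omega(x,c,x)\cap E^\infty$. For every other $\eta\in Z(x)$, the group $G_{(\eta)}$ is either trivial or equal to $G$.

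By Kesten's formula, $h=a+a^{-1}+b+b^{-1}$ has norm $2\sqrt3$ in the regular representation. So the element $(h-2\sqrt3)_+(1-c)$ of $C^*(G)$ vanishes in both the regular and the trivial representations. Its image under $\Lambda\circ u_x$ therefore lies in $J$. As a function on $\mathcal G$, it takes the value $4-2\sqrt3$ at every $\eta_n$.

On the other hand, let $f\in J_{\rm alg}$, and let $f_0\in J_{\rm alg}$ be its gauge invariant part. For $\alpha=\ell_x^n$ with $n$ large, we have $s_\alpha^*f_0s_\alpha=u_x(f')$ for some $f'\in\mathbb CG$. The isolated point $\eta=e\ell_y^\infty$ lies in $C$ and has $G_{(\eta)}=1$. So $f'=0$, and hence $f(\eta_n)=0$ for large $n$.

The singular element constructed above is therefore at distance at least $4-2\sqrt3$ from $\Lambda(J_{\rm alg})$.
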